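\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hP}{\widehat P}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\av}{av}

\begin{document}

\title{Smith equivalence for groups of odd order}
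\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite groups of odd order for which every smooth action on a sphere with exactly two fixed points has isomorphic tangent representations at these points. This answers P.~A.~Smith's question for groups of odd order, and in particular for diffeomorphisms of odd period. The first odd period with a negative answer is $105$. The classification is deduced from a realization theorem for multiples of characters which vanish on the Sylow subgroups and satisfy the Atiyah--Bott relations.
\end{abstract}

\maketitle

\section{Introduction}

Near a fixed point, a smooth action of a finite group $G$ is determined by the representation of $G$ on the tangent space. A linear action on a sphere with exactly two fixed points has the same representation at both of them. In 1960, P.~A.~Smith \cite[p.~406]{Sm} asked whether this remains true for smooth actions.

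Two real representations $V$ and $W$ are \emph{Smith equivalent} if they are the tangent representations of a smooth $G$-action on a homotopy sphere with exactly two fixed points. The differences $V-W$ form the \emph{Smith set} $\Sm(G)\subseteq RO(G)$. Actions are not required to be effective, so $\Sm(G/N)\subseteq \Sm(G)$ for every normal subgroup $N$. The answer to Smith's question depends on the group, and the problem takes the following form.

\begin{question}
For which finite groups $G$ is $\Sm(G)=0$?
\end{question}

We settle this for all groups of odd order. Below, $p$, $q$, $r$ are distinct primes, $C_n$ is cyclic of order $n$, and $G'$ is the commutator subgroup.

\begin{thma}
Let $G$ be a finite group of odd order. Then $\Sm(G)=0$ if and only if one of the following holds:
\begin{enumerate}[\rm (i)]
\item every element of $G$ has prime power order;
\item $G$ has a normal Sylow $p$-subgroup of index $q$, the elements of order $q$ commute with no non-trivial element of $G'$, and either $|G/G'|=pq$ or $p$ is $\pm$-primitive modulo $q$;
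\item $G$ is a Frobenius group with kernel of prime power order and complement $C_{pq}$;
\item $G=C_{pqr}$, and each of the three primes is $\pm$-primitive modulo the product of the other two.
\end{enumerate}
Every other group of odd order acts smoothly on a standard sphere with exactly two fixed points and non-isomorphic tangent representations.
\end{thma}

Here $p$ is called \emph{$\pm$-primitive modulo $n$} if $p$ and $-1$ generate $(\bbZ/n)^\times$. A group as in (i) is called an \emph{EPPO group}. For odd $n$, the theorem says that $\Sm(C_n)=0$ exactly when $n$ is a prime power, or $n=pq$, or $n=p^aq$ with $p$ $\pm$-primitive modulo $q$, or $n=pqr$ as in (iv).

The first affirmative answers are due to Atiyah and Bott \cite{AB}, for $C_p$, and to Sanchez \cite{Sa}, for odd orders $p^a$ and $pq$. Petrie \cite{Pe} found the first negative answers, for abelian groups of odd order with at least four non-cyclic Sylow subgroups. Cappell and Shaneson \cite{CS} proved that $\Sm(C_{4n})\neq0$ for $n\geq2$.

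For odd order, the closest earlier results are of two kinds. Dovermann--Petrie \cite{DP} and Dovermann--Washington \cite{DW} used relations between cyclotomic units to construct examples for certain cyclic groups, and Dovermann--Suh \cite{DS} treated further abelian groups. These papers give sufficient conditions on the group. Pawa{\l}owski and Solomon \cite{PS} proved that $\Sm(G)\neq0$ for every \emph{Oliver group} of odd order, that is, whenever $G$ acts on a disk without fixed points. Their construction starts from an action on a disk with two fixed points. Such an action does not exist for cyclic groups or for any other non-Oliver group, and these are the groups for which Theorem A is new. See \cite{Pa} for a survey.

The negative answers in Theorem A come from a realization theorem, which needs some notation. We identify $x\in RO(G)$ with its character. If $N$ is normal in $G$, then $x^N\in RO(G/N)$ denotes the $N$-fixed part, whose character is the average of $x$ over the cosets of $N$. We write $N_p=O^p(G)$ for the smallest normal subgroup of $p$-power index. If $g$ has odd order and acts on a real vector space $U$ with $U^g=0$, we put
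$$\tau_g(U)=\det(1+g\,|\,U)/\det(1-g\,|\,U)>0,$$
and we extend $\tau_g$ multiplicatively to virtual representations.

\begin{definition}
For $G$ of odd order, $I(G)$ is the subgroup of all $x\in RO(G)$ such that
\begin{enumerate}
\item[(S1)] $x$ vanishes on all elements of prime power order, including $1$;
\item[(S2)] $x^G=0$, and $\tau_g(x^P)=1$ whenever $P$ is a normal subgroup of prime power order, possibly trivial, and $g$ generates $G/P$;
\item[(S3)] $x^{N_p}=0$ for every prime $p$.
\end{enumerate}
\end{definition}

Every element of $\Sm(G)$ satisfies (S1) and (S2). In the other direction we have the following result.

\begin{thmb}
Let $G$ be a group of odd order such that $G/N_p$ is cyclic whenever $N_p$ is an EPPO group. Then every $x\in I(G)$ has a positive multiple of the form $V-W$, where $V$ and $W$ are the tangent representations of a smooth $G$-action on a standard sphere with exactly two fixed points.
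\end{thmb}

The hypothesis holds for all cyclic groups. Theorem B is a special case of Theorem \ref{thm:real}, which also supplies the examples needed for the remaining groups.

\begin{example}
Let $t$ be a faithful linear character of $C_{105}$, and use the Jacobi symbol to define
$$x=\sum_{a\in(\bbZ/105)^\times}\Big(\frac{a}{21}\Big)\,t^a .$$
The symbol equals $1$ at $-1$ and at $5$, and this implies that $x\in I(C_{105})$ (see Lemma \ref{lem:tensor}). Hence $\Sm(C_{105})\neq0$. By Theorem A there is no smaller odd period with this property, while $\Sm(C_{231})=0$. The smallest groups of odd order with non-zero Smith set are the two non-abelian groups of order $63$.
\end{example}

In Section \ref{sec:char} we express (S2) through Dirichlet series and prove that the groups in Theorem A have trivial Smith set. In Section \ref{sec:bundle} we arrange a long arithmetic progression of representations as fibers of a single vector bundle. Its base is made from the complexes with prime power isotropy of Hambleton and Yal\c c\i n \cite{HY}, and it replaces the disk which is missing for non-Oliver groups. In Section \ref{sec:mfd} we join consecutive terms of the progression by closed manifolds with two fixed points, and in Section \ref{sec:surg} we do surgery on their fixed sets. The surgery obstructions are never computed. They lie in finite groups of order bounded in terms of $G$, so they cancel in some connected sum. Section \ref{sec:main} contains the proofs of Theorems A and B.

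The general plan follows Petrie's equivariant surgery \cite{Pe}. The representation $R$ in Section \ref{sec:bundle} and the use of a Burnside ring element in Section \ref{sec:mfd} are taken from Laitinen--Morimoto \cite{LM}. Bundles with prescribed fibers over contractible complexes go back to Oliver \cite{Ol}, and our correction of signatures is a form of Dress induction \cite{Dr2}.

\section{Characters and Dirichlet series}\label{sec:char}

From now on $G$ has odd order, and $\cP$ is the family of its subgroups of prime power order. The goal of this section is the affirmative half of Theorem A.

\begin{proposition}\label{pro:zero}
If $G$ satisfies one of the conditions {\rm (i)--(iv)}, then $\Sm(G)=0$.
\end{proposition}

We first recall the classical restrictions on tangent representations.

\begin{lemma}\label{lem:nec}
Every $x\in\Sm(G)$ satisfies {\rm (S1)} and {\rm (S2)}.
\end{lemma}

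\begin{proof}
Let $x=V-W$ come from an action on $\Sigma$. For $P\in\cP$, Smith theory shows that $\Sigma^P$ is either $\Sigma^G$ or a connected orientable rational homology sphere. In the second case $x|_P=0$. In the first case $x|_P\in\Sm(P)$, which is zero for cyclic $P$ by \cite{Sa}. This gives (S1). If $g$ generates $G/P$ and $\dim\Sigma^P>0$, then $\Sign(g,\Sigma^P)=0$. By the fixed point formula \cite[Theorem 6.27]{AB}, this signature is a sum of two terms of absolute values $\tau_g(V^P)^{1/2}$ and $\tau_g(W^P)^{1/2}$. This gives (S2).
\end{proof}

Let $\theta$ be an even character of $(\bbZ/|G|)^\times$, viewed as a primitive Dirichlet character of conductor $f$. A \emph{$\theta$-function} is a class function with $x(g^a)=\theta(a)x(g)$ for all $a$ prime to $|G|$. The space $RO(G)\otimes\bbC$ is the direct sum of the spaces of $\theta$-functions. A $\theta$-function $x$ vanishes on elements whose order is not divisible by $f$, and each $x^N$ is again a $\theta$-function.

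For a function $y$ of mean zero on a cyclic group $\la g\ra$, put $\sigma_g(y)=\sum_{j\geq1}y(g^j)/j$. If $y$ is a real character, then $\log\det(1-g)=-\sigma_g(y)$. Hence $\log\tau_g=2\sigma_g-\sigma_{g^2}$. On $\theta$-functions, this linear form is $(2-\theta(2))\sigma_g$.

\begin{lemma}\label{lem:theta}
Let $(P,g)$ range over the pairs in {\rm (S2)}.
\begin{enumerate}[\rm (a)]
\item If $x\in RO(G)$ satisfies {\rm (S1)} and {\rm (S2)}, then each component $x_\theta$ satisfies {\rm (S1)}, has mean zero, and has $\sigma_g(x_\theta^P)=0$.
\item If $\theta\neq1$, then a $\theta$-function $x$ satisfying {\rm (S1)}, {\rm (S3)} and all the equations $\sigma_g(x^P)=0$ lies in $I(G)\otimes\bbC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because the conditions are linear and invariant under $(\bbZ/|G|)^\times$. For (b), the map $x\mapsto\tau_g(x^P)$ is a Galois equivariant homomorphism from $\{x\in RO(G): x^G=0\}$ to the multiplicative group of a cyclotomic field. The quotient of two Galois conjugates of any value is a unit. After tensoring with $\bbC$, the $\theta$-functions therefore map into the complexified unit group. The logarithmic embedding is injective there, by Dirichlet's unit theorem, and its coordinates are the numbers $\theta(a)(2-\theta(2))\sigma_g(x^P)$.
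\end{proof}

Vanishing on a subgroup is a rational linear condition. So if a non-zero function as in (b) vanishes on a union of subgroups, then some non-zero element of $I(G)$ does too.

Let $y$ be a $\theta$-function on a cyclic group $\la g\ra$ of order $n$. Grouping the integers $j$ by $d=\gcd(j,n)$, we obtain
\begin{equation}\label{eq:L}
\sum_{j\geq1}\frac{y(g^j)}{j^{s}}=L(s,\theta)\sum_{d\mid n}\frac{y(g^d)}{d^{s}}\prod_{\ell\mid n/d}\big(1-\theta(\ell)\ell^{-s}\big),
\end{equation}
where $\ell$ runs over primes. If $y$ has mean zero, the limit at $s=1$ is $\sigma_g(y)$. Since $L(1,\theta)\neq0$ for $\theta\neq1$, we have:
\begin{enumerate}
\item[$(*)$] a $\theta$-function $y$ of mean zero, with $\sigma_g(y)=0$, which is supported on the elements of a single order, is zero.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{pro:zero}]
Let $x$ be the $\theta$-component of an element of $\Sm(G)$. We use Lemmas \ref{lem:nec} and \ref{lem:theta}(a) to show that $x=0$. Case (i) is immediate. In case (iii), each non-trivial coset of the kernel lies in a conjugacy class. So $x$ is inflated from a function supported on the generators of $C_{pq}$, and $(*)$ applies.

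In case (ii), write $G/G'=D\times C_q$. An element outside the Sylow $p$-subgroup has trivial centralizer in $G'$, so its coset modulo $G'$ lies in a conjugacy class. Thus $x$ is inflated from a function on $D\times C_q$ vanishing on both factors. If $|D|\leq p$, we are done by $(*)$.

Otherwise $p$ is $\pm$-primitive modulo $q$. It suffices to prove that $y=x^M$ vanishes for every $M\leq D$ with $D/M$ cyclic, and we use induction on $|D/M|=p^i$. The function $y$ is supported on elements of order divisible by $q$, so $(*)$ settles $i=0$. For $i\geq1$, the inductive hypothesis says that $y$ sums to zero on each coset of the subgroup of order $p$. Let $p^c$ be the $p$-part of $f$. If $h$ has order $p^jq$ with $j>\max(c,1)$, then $y$ is constant on the coset of $h$, so $y(h)=0$. When $c\geq1$, only the order $p^cq$ is left, and $(*)$ applies. When $c=0$, let $g$ generate $D/M\times C_q$ and put $h=g^{p^{i-1}}$. Then $y(h^p)=-(p-1)\theta(p)y(h)$, and \eqref{eq:L} equals
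$$y(h)\,p^{-(i-1)s}\big(1-\theta(q)q^{-s}\big)\big(1-\theta(p)p^{1-s}\big)L(s,\theta).$$
The coefficient of $y(h)$ has a non-zero limit at $s=1$, because either $\theta=1$ or $\theta(p)\neq1$. Hence $y=0$.

In case (iv), suppose first that $\theta=1$. Then $x=\sum_{d>1}m_d\Phi_d$ with $m_d\in\bbQ$, where $\Phi_d$ is the sum of the linear characters of order $d$. We have $\tau_g(\Phi_d)=1/d$ for prime $d$, and $\tau_g(\Phi_d)=1$ otherwise. So $m_p=m_q=m_r=0$. By (S1), $x^{C_r}$ has dimension zero, which gives $m_{pq}=0$. Likewise $m_{pr}=m_{qr}=0$, and $x(1)=0$ gives $x=0$.

Now let $\theta\neq1$, and write $x=v\otimes u$, with $v$ a non-zero $\theta$-function on $C_f$ and $u$ a $1$-function on the complementary factor. For a prime $\ell$ dividing $pqr/f$, the $1$-functions on $C_\ell=\la h\ra$ form a plane, on which we consider the linear forms
$$\ev(u)=u(1),\quad \av(u)=\Big(1-\frac1\ell\Big)u(h)+\frac{u(1)}{\ell},\quad
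e(u)=\Big(1-\frac{\theta(\ell)}\ell\Big)u(h)+\frac{\theta(\ell)u(1)}{\ell}.$$
By hypothesis $\theta(\ell)\neq1$, so $\av$ and $e$ are a basis. Also $\ev$ is not a multiple of $e$. If $f=pqr$, we use $(*)$. If $f=pq$, then by \eqref{eq:L} the equations for $P=1$ and $P=C_r$ say that $e(u)=\av(u)=0$. If $f=p$, the equations for $P=1,C_q,C_r$ and (S1) say that $u$ is killed by $e\otimes e$, $\av\otimes e$, $e\otimes\av$ and $\ev\otimes\ev$. These four forms are independent, so $u=0$.
\end{proof}

\section{Vector bundles over $p$-locally acyclic complexes}\label{sec:bundle}

In Sections \ref{sec:bundle}--\ref{sec:surg} we assume that $G$ is not an EPPO group. Here we state the general realization theorem, and construct the target of our normal maps.

Let $\cL$ be the set of subgroups which contain some $N_p$. Since $N_pN_q=G$ for $p\neq q$, a proper subgroup contains at most one $N_p$. If $N_p\in\cP$, then $N_p$ is a normal Sylow $q$-subgroup for some $q\neq p$. The next definition describes the $N_p$-fixed parts of the tangent representations that we will use.

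\begin{definition}
Let $E=\bigoplus_pE_p$, where $E_p$ is a complex representation of $G/N_p$ with $E_p^G=0$. Let $K_p\leq G$ be the kernel of $E_p$ if $N_p\in\cP$, and let $K_p=N_p$ otherwise. We call $E$ an \emph{axis} if the following hold.
\begin{enumerate}
\item[(E1)] Suppose that $N_p\in\cP$. Then either $K_p=N_p$, or $K_p$ is an EPPO group and $K_p/N_p$ has order $p$ and lies in the Frattini subgroup of $G/N_p$. Moreover, $\dim E_p^H\leq\frac12\dim E_p$ for all $H>K_p$, with equality only for maximal subgroups $H$ of $G$. The subgroups giving equality are called \emph{exceptional}.
\item[(E2)] If $K_p\leq H<G$ and $E_p^H=0$, then $H$ has a virtual complex character $z_H$ which vanishes on elements of prime power order, such that $\la z_H,1\ra>0$, $z_H^{N_p}=z_H^{K_p}$, and every irreducible with negative multiplicity in $z_H^{N_p}$ occurs in $E_p|_H$.
\end{enumerate}
\end{definition}

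If no $N_p$ is an EPPO group, as for $G=C_{105}$, one can take $E=0$ (see Lemma \ref{lem:axis}).

\begin{theorem}\label{thm:real}
Let $E$ be an axis, and let $x\in I(G)$ satisfy $x(g)=0$ whenever $E^g\neq0$. Then a positive multiple of $x$ is the difference of the tangent representations of a smooth $G$-action on a standard sphere with exactly two fixed points.
\end{theorem}

We fix $E$ and $x$ until the proof is completed in Section \ref{sec:surg}. For $P\in\cP$, put $\hP=K_p$ if $P=N_p$, and $\hP=P$ otherwise. If $K_p\neq N_p$, then $G$ is not nilpotent and $N_p$ is the only member of $\cP\cap\cL$. In this situation we write $N=N_p$ and $K=K_p$, and we say that \emph{$K$ occurs}.

Let $R$ be the complex representation
$$R=\bbC[G]-\bbC-\sum_p\big(\bbC[G/N_p]-\bbC\big).$$
It has no $N_p$-fixed vectors for any $p$. The following properties are essentially in \cite{LM}.

\begin{lemma}\label{lem:R}
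An irreducible representation $\psi$ of $H\leq G$ occurs in $R|_H$ unless some $N_p$ is contained in $\ker\psi$. If $H\leq H'$, then $\dim R^H\geq[H':H]\dim R^{H'}$.
\end{lemma}

\begin{proof}
Put $h_p=[G:HN_p]$. A non-trivial $\psi$ is trivial on $H\cap N_p$ for at most one $p$. Its multiplicity is $\psi(1)([G:H]-h_p)$ if there is such a $p$, and $\psi(1)[G:H]$ if not. Also $\dim R^H=[G:H]-1-\sum(h_p-1)$. As $\prod h_p$ divides $[G:H]$, this is zero only if $H\in\cL$. Finally, let $j=[H':H]$, $h'_p=[G:H'N_p]$ and $j_p=h_p/h'_p$. Then $\prod j_p$ divides $j$, and
$$\dim R^H-j\dim R^{H'}=(j-1)-\sum(j_p-1)+\sum(j-j_p)(h'_p-1)\geq0.\qedhere$$
\end{proof}

We use the following theorem of Hambleton and Yal\c c\i n \cite[Theorem 2.1]{HY}: \emph{every finite group $G$ acts on a finite-dimensional contractible $G$-CW-complex $B_0$, with isotropy in $\cP$, such that $B_0^P$ is $\bbZ_{(\ell)}$-acyclic for each prime $\ell$ and each $\ell$-subgroup $P$.}

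Put $B=B_0$ unless $K$ occurs. If it does, then the $p$-group $G/N$ acts freely on the $\bbZ_{(q)}$-acyclic space $B_0^N$. The quotient $B_0^N/K$ is $\bbZ_{(q)}$-acyclic by transfer, and we let $B$ be the join $B_0*(B_0^N/K)$. In both cases $B$ is contractible, and $B^{\hP}$ is $\bbZ_{(\ell)}$-acyclic for every $\ell$-subgroup $P$.

The isotropy groups of $B$ lie in the family consisting of $\cP$ and the subgroups of $K$. Take a classifying space of finite type for this family, and let $D$ be a skeleton of even dimension greater than $\dim B$. Then $D$ is a finite complex, and there is a $G$-map $B\to D$.

Recall from \cite{AS} that the Chern characters $\ch_g$ give an isomorphism
$$K_G^*(J)\otimes\bbC\cong\bigoplus_{(g)}H^*(J^g;\bbC)^{C_G(g)}$$
for each finite $G$-complex $J$. We denote a product bundle by its fiber.

\begin{lemma}\label{lem:stable}
Let $\alpha$, $\alpha'$ be complex $G$-bundles over a finite $G$-complex $Z$, with $\ch_g\alpha=\ch_g\alpha'$ for all $g$ of prime power order. If $K$ occurs, assume that $H^{\rm odd}(Z^K;\bbQ)=0$, and that over $Z^K$ the $N$-fixed vectors of both bundles are $K$-fixed. Then there are $c,s\geq1$ such that
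$$c\alpha\oplus sR\oplus\bbC^s\cong c\alpha'\oplus sR\oplus\bbC^s\quad\text{over } Z\times D.$$
\end{lemma}

\begin{proof}
Only elements of prime power order have fixed points in $J=Z\times D$. So $\alpha-\alpha'$ has finite order in $K_G(J)$, and there is an isomorphism $\phi\colon c\alpha\oplus A\to c\alpha'\oplus A$ for some representation $A$.

If $K$ occurs, let $A_0$ be the complement of $A^K$ in $A^N$. Over $J^K$, the map $\phi$ restricts to an automorphism of $A_0$. Each $(J^K)^g$ is empty or equal to $Z^K\times D^K$, which has no odd rational cohomology. Hence $K_G^{-1}(J^K)$ is finite. After taking a multiple of $\phi$, enlarging $A$ and making a homotopy, we may assume that this automorphism is the identity.

Now take $s>\dim J$. We deform the embedding
$$\phi|_A\colon A\to c\alpha'\oplus sR\oplus\bbC^s\oplus A$$
to the standard one, cell by cell. Over a cell with isotropy $H$, the space of equivariant embeddings is a product of Stiefel manifolds, indexed by the irreducible representations of $H$. By Lemma \ref{lem:R}, all the factors are $2s$-connected, except for those belonging to $A_0$ when $H=K$. On these we use the constant homotopy. The two embeddings are therefore homotopic, and their cokernels are isomorphic.
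\end{proof}

We now make three choices, in order.

\emph{The characters $z_H$ and the integer $a$.} Write each $z_H$ as $z^+-z^-$, with no common constituents, and apply Lemma \ref{lem:stable} to the bundles $G\times_Hz^\pm$ over $G/H$. Replacing $z_H$ by a multiple, we may take $c=1$. Next choose an even $a\geq4$ so large that each $aE_p|_H+z_H^{N_p}$ is an actual representation. If $N_p\in\cP$, we also require its fixed space under each $H'$ with $K_p<H'\leq H$ to have dimension less than $\frac12\dim aE_p$. This is possible because $E_p^H=0$, so that no such $H'$ is exceptional.

\emph{The bundle $\eta$.} Let $S_p=S(aE_p\oplus\bbR)$, and let $Z$ be the union of the spheres $S_p$ along their north poles and along their south poles.

\begin{lemma}\label{lem:eta}
There is a complex $G$-bundle $\eta$ over $Z$, with fibers $V'$ and $V''$ at the north and south poles, such that $V''-V'$ is a positive multiple of $x\otimes\bbC$, neither $V'$ nor $V''$ has $N_p$-fixed vectors for any $p$, and $\eta\oplus\bbC^s\cong V'\oplus\bbC^s$ over $Z\times D$ for some $s$.
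\end{lemma}

\begin{proof}
Fix $p$. The character $\lambda(g)=\det(1-g\,|\,aE_p)$ of $\Lambda^{\rm ev}(aE_p)-\Lambda^{\rm odd}(aE_p)$ is non-zero on the support of $x$. Let $y=x/\lambda$ on this support, and $y=0$ elsewhere. This function is Galois equivariant, so it is a virtual character once $x$ is replaced by a multiple. We use the same multiple for all $p$. Since $\lambda$ is inflated from $G/N_p$, we have $y^{N_p}=0$.

Write $x\otimes\bbC=V''-V'$, with no common constituents. By (S3), these representations have no fixed vectors under any member of $\cL$. Multiplying the Koszul isomorphism $\Lambda^{\rm odd}\cong\Lambda^{\rm ev}$ by $y$ gives an isomorphism $V'\oplus A\cong V''\oplus A$ over $S(aE_p)$, where $A^{N_p}=0$. Its difference class is $y$ times the Bott class, up to sign.

The isotropy groups of $S(aE_p)$ are proper and contain $N_p$. So by Lemma \ref{lem:R}, the bundle $A$ is a summand of a multiple of $R$ over this sphere. We add the identity of a complement, which does not change the difference class, and absorb the multiple of $R$ into $V'$ and $V''$. This yields clutching functions $V'\cong V''$ for all $p$, and so a bundle $\eta$ over $Z$.

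If $g$ has prime power order, then $y(g)=0$, so $\ch_g\eta=\ch_gV'$ on each $S_p^g$. The even cohomology of $Z^g$ is detected on these spheres. Lemma \ref{lem:stable} now applies to $\eta$ and $V'$, and we replace $\eta$ by $c\eta\oplus sR$.
\end{proof}

By doubling $\eta$, we may assume that all fixed spaces of $V'$ have even complex dimension.

\emph{The progression.} Let $m\geq1$ be arbitrary, and let $t$ be even and large in terms of all the earlier choices. Put
$$V_i=aE\oplus(m-i)V'\oplus iV''\oplus tR\quad(0\leq i\leq m),\qquad U_H=V_0|_H+z_H.$$
By Lemma \ref{lem:R} and the choice of $a$, each $U_H$ is an actual representation, and it has non-zero $H$-fixed vectors.

Take copies $Z_1,\dots,Z_m$ of $Z$, and join them in a row so that $Z_i$ has north pole $y_{i-1}$ and south pole $y_i$. Let $r_i$ be the retraction of the row onto $Z_i$ which collapses the other copies to the poles. Let $F$ be the disjoint union of this row and the orbits $G/H$, for $H$ as in (E2). Define a bundle $\zeta$ over $F$ to be $aE\oplus tR\oplus\bigoplus_ir_i^*\eta$ over the row, and $G\times_HU_H$ over $G/H$. Its fiber at $y_i$ is $V_i$. Put $k_P=\dim_\bbC V_0^P$ for $P\in\cP$. This number is even and at least $4$.

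\begin{proposition}\label{pro:target}
The join $Y=F*B$ carries a complex $G$-bundle $\xi$ extending $\zeta\oplus\bbC^s$, for some $s$, and the following hold.
\begin{enumerate}[\rm (a)]
\item $Y$ is contractible. For each $\ell$-subgroup $P$, the space $Y^{\hP}$ is simply connected, and its homotopy groups are torsion prime to $\ell$.
\item Each fiber $\xi_y$ has the form $U\oplus\bbC^s$, where $U$ is, up to conjugation, a restriction of some $V_i$ or $U_H$.
\item If $P\in\cP$ and $\hP<H\leq G_y$, then $\dim_\bbR U^H\leq k_P$. Equality holds exactly when $P=N_p$ and $H$ is exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
By construction, $\zeta\oplus\bbC^s\cong V_0\oplus\bbC^s$ over $F\times D$, and hence over $F\times B$. Use this isomorphism to glue $\zeta\oplus\bbC^s$ over $F\times{\rm Cone}(B)$ to $V_0\oplus\bbC^s$ over ${\rm Cone}(F)\times B$. This gives $\xi$ and (b). The space $Y^{\hP}$ is the join of a non-empty space with a $\bbZ_{(\ell)}$-acyclic one. So it is simply connected and $\bbZ_{(\ell)}$-acyclic, which gives (a). For $P=N_p$, part (c) follows from (E1) and the choice of $a$. For $P\notin\cL$, it holds for large $t$, since $R^P\neq0$ and $\dim R^P\geq3\dim R^H$.
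\end{proof}

\section{Manifolds with two fixed points}\label{sec:mfd}

In this section we construct the closed manifolds on which surgery will be done. A \emph{normal manifold} is a compact smooth $G$-manifold $X$ with a $G$-map $f\colon X\to Y$ and an isomorphism of real $G$-bundles
$$TX\oplus\bbR^{2s+e}\cong f^*\xi\oplus\bbR^e .$$
Only trivial representations are allowed for stabilization. Since $\xi$ is complex, each $X^H$ is even-dimensional and has an $N_G(H)$-invariant orientation. For $P\in\cP$, all components of $X^P$ have dimension $2k_P$. Composing with a reflection of $\bbR^e$ gives a normal manifold $-X$, in which all these orientations are reversed.

\begin{definition}
A closed normal manifold $X$ is \emph{admissible of type $(i,j)$} if
\begin{enumerate}
\item[(A1)] $X^G$ consists of a positively oriented point over $y_i$ and a negatively oriented point over $y_j$;
\item[(A2)] $\chi(X^H)$ is even for every $H\leq G$;
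\item[(A3)] whenever $N_p$ is a $q$-group, $X^{N_p}=X^{K_p}$, and for every exceptional $H>N_p$ each component of $X^H$ is null-homologous in $X^{N_p}$ with $\bbZ_{(q)}$-coefficients.
\end{enumerate}
A \emph{chain of length $r$} is a sequence of admissible manifolds of types $(i_0,i_1),\dots,(i_{r-1},i_r)$, where $i_0<\dots<i_r$.
\end{definition}

Manifolds of types $(i,j)$ and $(j,l)$ have a connected sum at their fixed points over $y_j$, which is admissible of type $(i,l)$. This leads to the following \emph{cancellation principle}. Suppose that the members of a chain of length $r$ are labelled by elements of an abelian group of order at most $c$. Then at least $(r+1)/c$ of the $r+1$ partial sums of the labels coincide. So connected sums of consecutive members give a chain of length at least $(r+1)/c-1$, in each member of which the labels add up to zero.

For a closed normal manifold $X$, let $w(X)$ be the collection, over all $P\in\cP$, of the Witt classes of the $N_G(P)$-invariant symmetric intersection forms on $H_{k_P}(X^P;\bbQ)$. It is a bordism invariant, and it is additive for disjoint unions and connected sums. The main result of the section is the following.

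\begin{proposition}\label{pro:chain}
There is a constant $c$, depending only on $G$, and a chain of length at least $(m+1)/c-1$ whose members have $w(X)=0$.
\end{proposition}

Let $A(G)$ be the Burnside ring, with marks $\chi_H\colon A(G)\to\bbZ$. By Dress \cite{Dr1} (see also \cite[Chapter IV]{tD}), the ring $A(G)_{(p)}$ has an idempotent with mark $1$ at the subgroups containing $N_p$, and $0$ elsewhere. Clearing denominators and taking an integral combination, we find $\beta\in A(G)$ such that $\chi_G(\beta)=1$, $\chi_H(\beta)=0$ for $H\notin\cL$, and $\chi_H(\beta)$ is constant on the proper subgroups containing a given $N_p$.

We regard $\beta$ as a $G$-set with signs, in which no two orbits cancel. If $K$ occurs, then $\beta^N=\beta^K$. Otherwise, let $H$ be maximal among the isotropy groups which contain $N$ but not $K$. Then $\chi_H(\beta)\neq\chi_{HK}(\beta)$, although $HK$ is proper by (E1).

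By a \emph{manifold over $Q$} we mean a manifold with a map $r$ to $Q$ and a stable isomorphism of its tangent bundle with $r^*TQ$, all equivariant, again stabilizing by trivial representations.

\begin{lemma}\label{lem:bound}
Let $\cH$ be a family of subgroups disjoint from $\cL$, and let $Q$ be a closed $G$-manifold with isotropy in $\cH$. Then, for some $n$, the manifold $\beta^n\times Q$ bounds a manifold over $Q$ with isotropy in $\cH$.
\end{lemma}

\begin{proof}
We use induction on $\cH$. Let $H$ be maximal in $\cH$, so that $\Gamma=N_G(H)/H$ acts freely on $Q^H$. By the Pontryagin--Thom construction, the bordism group of manifolds of relative dimension zero over $Q^H/\Gamma$ is the stable cohomotopy ring $\pi^0_s(Q^H/\Gamma)$. The signed covering $(\beta^H\times Q^H)/\Gamma$ has degree $\chi_H(\beta)=0$, so its class is nilpotent. Hence some $(\beta^n\times Q)^H$ bounds a free $\Gamma$-manifold $C$ over $Q^H$.

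Let $\nu$ be the pull-back to $C$ of the normal bundle of $Q^H$ in $Q$. Attaching $G\times_{N_G(H)}D(\nu)$ to $\beta^n\times Q\times[0,1]$ gives a bordism over $Q$ to a manifold $Q'$ without $H$-fixed points. By induction, some $\beta^{n'}\times Q'$ bounds over $Q'$. So $\beta^{n+n'}\times Q$ bounds over $Q$.
\end{proof}

\begin{lemma}\label{lem:exist}
For $1\leq i\leq m$ there is an admissible manifold $X_i$ of type $(i-1,i)$.
\end{lemma}

\begin{proof}
Over $S_p\subseteq Z_i$ we have $\zeta=aE_p\oplus\nu_p$, where $\nu_p$ has no $N_p$-fixed vectors. Near the poles, the total space of $\nu_p$ is a neighborhood of $0$ in $V_{i-1}$ or $V_i$. Plumb the disk bundles of the $\nu_p$ together along these neighborhoods. The result is a compact $G$-manifold $M$ which deformation retracts onto $Z_i$, with $M^H=Z_i^H$ for $H\in\cL$. (If $E=0$, then $M=D(V_{i-1})\sqcup D(V_i)$.)

The outward normal gives isomorphisms $TS_p\oplus\bbR\cong aE_p\oplus\bbR$. At the two poles they are ${\rm id}\oplus(\pm1)$, so they fit together to give $TM\oplus\bbR\cong\zeta\oplus\bbR$ over $Z_i$. Thus $M$ is a normal manifold satisfying (A1).

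The boundary $\partial M$ has no isotropy in $\cL$. Let $X_i$ be the union of $\beta^n\times M$ with the null-bordism of its boundary given by Lemma \ref{lem:bound}. For $H\in\cL$ we have $X_i^H=(\beta^n)^H\times Z_i^H$, a disjoint union of even-dimensional linear spheres. This proves (A1), (A3), and (A2) for $H\in\cL$. For $H\notin\cL$, the stable tangent bundle of $X_i^H$ is pulled back from $Z_i^H$, while every component has dimension at least $2t>\dim Z$. So the top Stiefel--Whitney class vanishes, and $\chi(X_i^H)$ is even.
\end{proof}

\begin{lemma}\label{lem:fg}
All the classes $w(X)$ lie in a finitely generated group $\Omega$ which depends only on $G$.
\end{lemma}

\begin{proof}
For a finite group $\Gamma$, consider the Witt classes of $\Gamma$-invariant rational symmetric forms which contain an invariant unimodular lattice. They form a group, and it suffices to show that the multisignature, with values in $RO(\Gamma)$, has finite kernel on this group. If $I$ is a primitive invariant isotropic sublattice, then $I^\perp/I$ is again unimodular. So we may assume that there is no non-zero invariant isotropic subspace. If the multisignature is zero, the Hasse principle for hermitian forms \cite[Chapter 10]{Sc} then bounds the rank. There are finitely many unimodular lattices of each rank, and the isometry group of each has finitely many conjugacy classes of finite subgroups \cite[Theorem 4.3]{PR}.
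\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:chain}]
Let $S$ be the disjoint union of the orbits $G/H$ with $H$ maximal in $G$, and put
$$\epsilon=\prod_{H<G}\big(|S^H|-S\big)=b+\sum_{j\geq1}b_jS^j\in A(G).$$
Then $b>0$, and $\chi_H(\epsilon)=0$ for all $H<G$. For $g\in N_G(P)$ we have
$$\Sign\big(g,(\epsilon\times X_i)^P\big)=\chi_{\la P,g\ra}(\epsilon)\,\Sign(g,X_i^P).$$
The first factor vanishes unless $\la P,g\ra=G$. In that case $g$ has just two fixed points in $X_i^P$, with opposite orientations. By \cite[Theorem 6.27]{AB}, the second factor is then, up to sign, the difference of the values of $\det_\bbC(1+g)/\det_\bbC(1-g)$ on $V_{i-1}^P$ and $V_i^P$. Their ratio is a power of $\tau_g(x^P)=1$. Hence $w(\epsilon\times X_i)$ has zero multisignatures, and it is a torsion element of $\Omega$.

Let $\Omega_1$ be generated by the $w(X_i)$, and let $\Omega_0$ be generated by the $w(S^j\times X_i)$ with $j\geq1$. We have shown that $\Omega_1/(\Omega_1\cap\Omega_0)$ is killed by $b$ times the order of the torsion subgroup of $\Omega$. It needs no more generators than $\Omega$ does. So its order is bounded in terms of $G$, and the cancellation principle gives a chain of the required length with all $w(X)\in\Omega_0$.

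To make $w(X)=0$, add disjoint copies of the manifolds $\pm S^j\times X_i$. These have no $G$-fixed points and satisfy (A2). They satisfy (A3) because a maximal subgroup containing $N_p$ contains $K_p$.
\end{proof}

We will also need to adjust Euler characteristics. This is the purpose of the representations $U_H$.

\begin{lemma}\label{lem:euler}
Let $X$ be admissible. By adding disjoint normal boundaries, we can obtain an admissible manifold with $\chi(X^H)=2$ for all $H\leq G$. If this already holds for all $H\in\cL$, then the fixed sets of these subgroups are unchanged.
\end{lemma}

\begin{proof}
Let $H$ be maximal with $\chi(X^H)\neq2$. Then $H\neq G$, and if $H\geq N_p$ then $H\geq K_p$, by (A3). The number $\chi(X^H)-2$ is even. It is also divisible by the odd number $[N_G(H):H]$, since $H$ is maximal among the subgroups where $[X]-2\in A(G)$ has non-zero mark.

Let $U=V_0|_H$ if $V_0^H\neq0$. Otherwise $H$ is as in (E2), and we let $U=U_H$. Write $U=\bbC\oplus U'$. For a handlebody $J\subseteq\bbR\oplus\bbC$, put $\Delta=\partial(J\times D(U'))$, a hypersurface in $\bbR\oplus U$. Then $G\times_H\Delta$ is a normal manifold, mapping to $y_0$ or to $G/H\subseteq F$. It satisfies (A2), since it is a boundary. It satisfies (A3) as well: if $H\geq N_p$ then $U^{N_p}=U^{K_p}$, and if $H$ is exceptional then $U^H\neq U^{N_p}$, so that the connected manifold $\Delta^H$ bounds in $\Delta^{N_p}$.

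We have $\chi(\Delta^H)=2\chi(J)$. Taking $J$ of genus $0$ or $2$, we can change $\chi(X^H)$ by $\pm2[N_G(H):H]$. Only the fixed sets of subgroups subconjugate to $H$ are affected, so downward induction finishes the proof.
\end{proof}

\section{$p$-local surgery on fixed sets}\label{sec:surg}

Let $P\in\cP$. Put $\Lambda=\bbZ_{(\ell)}$ if $P$ is a non-trivial $\ell$-group, and $\Lambda=\bbZ$ if $P=1$. An admissible manifold $X$ is \emph{spherical at $P$} if $X^P$ is a simply connected $\Lambda$-homology sphere. It is \emph{ready at $P$} if $w(X)=0$, it is spherical at all $P'\in\cP$ with $P'>P$, and $\chi(X^H)=2$ for all $H>\hP$. We will prove Theorem \ref{thm:real} by downward induction on $P$, with the following inductive step.

\begin{proposition}\label{pro:step}
There is a constant $c$, depending only on $G$, with this property. From a chain of length $r$ whose members are ready at $P$, surgeries of type $\hP$ and connected sums produce a chain of length at least $(r+1)/c-1$ whose members are spherical at $P$.
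\end{proposition}

We first describe these surgeries. Write $M=X^P=X^{\hP}$, $k=k_P$ and $\Gamma=N_G(P)/\hP$. Let $M_0\subseteq M$ be the set of points with isotropy exactly $\hP$, on which $\Gamma$ acts freely. By Proposition \ref{pro:target}(c), the complement $M_s=M\setminus M_0$ has dimension at most $k$. Its $k$-dimensional part consists of the components $Q$ of the $X^H$ with $H$ exceptional. These are present only when $P=N_p$, in which case $|\Gamma|$ is invertible in $\Lambda$. Two of them can meet only in $X^G$.

Let $\phi\colon S^j\to M_0$, with $j\leq k$, be given with a null-homotopy of $f\phi$ in $Y^{\hP}$. The null-homotopy trivializes the $\hP$-bundle $\phi^*f^*\xi$. On the non-trivial isotypic parts, this trivializes the normal bundle of $M$ in $X$ along $\phi$. On the fixed part, it determines a regular homotopy class of framed immersions in $M_0$ \cite[Theorem 1.1]{Wa}. If this class contains an immersion which embeds in $M_0/\Gamma$, as it always does for $j<k$, we can attach a $G$-orbit of handles of type $G/\hP$ and extend the normal structure.

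This is a \emph{surgery of type $\hP$}. It changes $X^H$ only for $H$ subconjugate to $\hP$, and it preserves $w(X)$, (A1), (A2), and the equality $X^{N_p}=X^{K_p}$. By Proposition \ref{pro:target}(a), the null-homotopy exists for $j\leq1$. For $j\geq2$ it exists after multiplying $\phi$ by an integer invertible in $\Lambda$.

\begin{lemma}\label{lem:below}
After surgeries of type $\hP$, we may assume that $X$ is admissible, $M$ is simply connected, and $\pi_j(M)\otimes\Lambda=0$ for $1<j<k$.
\end{lemma}

\begin{proof}
Spheres of dimension $j<k$ can be pushed into $M_0$, so the homotopy groups are killed by finitely many surgeries in the usual way. We must keep the components $Q$ null-homologous. For $j\leq k-2$, the spheres miss the bounding chains by general position.

For $j=k-1$, choose $\Lambda$-chains $c_Q$ with $\partial c_Q=Q$. By averaging, we may assume that $\Gamma$ permutes them. A meridian sphere of $Q$ is null-homotopic in $M$. It has intersection number $\pm1$ with $c_Q$, and $0$ with the other chains. So, after multiplying $\phi$ by an integer prime to $\ell$ and adding meridians, we may assume that $\phi$ has intersection number zero with every $c_Q$. The same then holds for its translates. Thus each $Q$ bounds in the complement of these spheres, and so it bounds after the surgery.
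\end{proof}

By a \emph{$\Gamma$-lattice} we mean a finitely generated projective $\bbZ\Gamma$-module with an invariant even unimodular symmetric form. Since $|\Gamma|$ is odd, this is the same as a non-singular quadratic form over $\bbZ\Gamma$. The projectivity argument below is standard (compare \cite{OP} and \cite[Lemma 4.3]{HY}).

\begin{lemma}\label{lem:lattice}
Let $X$ be ready at $P$ and as in Lemma \ref{lem:below}. Then $H_k(M;\Lambda)$ is isometric to $L\otimes\Lambda$ for a $\Gamma$-lattice $L$ with zero multisignature.
\end{lemma}

\begin{proof}
Remove an open disk around a $G$-fixed point from $M$, to obtain $M'$. Its reduced $\Lambda$-homology is $H_k(M;\Lambda)$, which is $\Lambda$-free. Let $\Gamma_\ell$ be a Sylow $\ell$-subgroup of $\Gamma$, where $\ell$ is any prime if $P=1$. Each non-trivial subgroup of $\Gamma_\ell$ has a $\bbZ_{(\ell)}$-acyclic fixed set in $M'$, so the union of these sets is $\bbZ_{(\ell)}$-acyclic when $\Gamma_\ell\neq1$. The chains of $M'$ relative to this union form a finite free complex. Hence $H_k(M;\bbZ_{(\ell)})$ is cohomologically trivial over $\Gamma_\ell$. It follows that $H_k(M;\Lambda)$ is projective over $\Lambda\Gamma$ \cite[VI.8]{Br}.

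If $P=1$, then $M$ is stably parallelizable, because $Y$ is contractible. So the form is even, and we take $L=H_k(M;\bbZ)$.

Let $P\neq1$. For $1\neq\gamma\in\Gamma$ we have $\chi(M^\gamma)=2$, so $\gamma$ has trace zero on $H_k(M;\bbQ)$. Thus $H_k(M;\bbQ)$ is a free $\bbQ\Gamma$-module. Its form is hyperbolic, as $w(X)=0$. Rational representations are self-dual, so it is the hyperbolic form on a free module. It therefore contains a free hyperbolic $\Gamma$-lattice $L_0$ of full rank. Put $L=H_k(M;\Lambda)\cap L_0[1/\ell]$. This agrees with $H_k(M;\Lambda)$ at the odd prime $\ell$, and with $L_0$ at all other primes. So it is projective, unimodular and even.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $X$ be as in Lemma \ref{lem:below}. Suppose that $H_k(M;\Lambda)$ becomes hyperbolic on a free $\Lambda\Gamma$-module after adding such a hyperbolic form. Then surgeries of type $\hP$ make $X$ spherical at $P$.
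\end{lemma}

\begin{proof}
Surgeries on trivial $(k-1)$-spheres add free hyperbolic forms. So we may assume that $H_k(M;\Lambda)$ has a free Lagrangian summand, with basis $e_1,\dots,e_n$. After multiplying by integers invertible in $\Lambda$, we can represent the $e_i$ by elements of $\pi_k(M)$ which vanish in $Y^{\hP}$.

The pair $(M,M_0)$ is $(k-1)$-connected, and $M_0$ is simply connected. Hence $\pi_k(M,M_0)\cong H^k(M_s)$ is free abelian on the components $Q$, and the map from $\pi_k(M)$ records intersection numbers with them. These vanish by (A3). So the $e_i$ are represented by framed immersions in $M_0$.

Their intersection numbers $\lambda(e_i,e_j)\in\bbZ\Gamma$ in $M_0/\Gamma$ are zero. As $k$ is even and $\Gamma$ has no involutions, the self-intersections $\mu(e_i)$ vanish too. By \cite[Theorem 5.2]{Wa}, we can make the spheres disjointly embedded in $M_0/\Gamma$. Their lifts form a $\Lambda$-basis of a Lagrangian, and surgery on them makes $M$ a simply connected $\Lambda$-homology sphere. Condition (A3) then still holds.
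\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:step}]
Let $\mathcal W$ be the Grothendieck group of $\Gamma$-lattices, modulo hyperbolic forms on free modules. There is an exact sequence
$$\widetilde K_0(\bbZ\Gamma)\to\mathcal W\to L_0^{\rm proj}(\bbZ\Gamma)\to0 .$$
The first group is finite \cite{Sw}, and the multisignature has finite kernel on the projective $L$-group (\cite{Wa2}, \cite{HT}). So the classes with zero multisignature form a finite subgroup of $\mathcal W$. Every $\Gamma$-lattice is an orthogonal summand of a free hyperbolic one, so a lattice with class zero is stably free hyperbolic.

Apply Lemma \ref{lem:below} to each member of the chain, and label it by the class of a lattice from Lemma \ref{lem:lattice}. Under connected sum, the forms on $H_k(M;\Lambda)$ add orthogonally. The result follows from the cancellation principle and Lemma \ref{lem:middle}.
\end{proof}

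\begin{proof}[Proof of Theorem \ref{thm:real}]
Start with the chain of Proposition \ref{pro:chain}, and apply Lemma \ref{lem:euler} to its members. Apply Proposition \ref{pro:step} to each $P\in\cP\cap\cL$. Now $\chi(X^H)=2$ for all $H\in\cL$. A second use of Lemma \ref{lem:euler} restores this equality for all $H$, without changing the fixed sets already treated.

Next apply Proposition \ref{pro:step} to the remaining conjugacy classes in $\cP$, in order of decreasing size. These surgeries do not affect $X^H$ for $H\notin\cP$, or for $H$ already treated. Connected sums preserve the conditions $w(X)=0$ and $\chi(X^H)=2$, and the property of being spherical. So the manifolds are ready at each stage.

The number of stages and all the constants depend only on $G$. If $m$ is large, the final chain is therefore non-empty. A member $\Sigma$ is spherical at $1$, so it is a homotopy sphere. Its tangent representations are $V_i$ and $V_j$ with $i<j$, and $V_j-V_i$ is a positive multiple of $x$ in $RO(G)$.

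We pass to the standard sphere as in \cite{LMP}. For each Sylow subgroup $P$, there are points of $\Sigma$ with isotropy exactly $\hP$. Connected sum with $G\times_{\hP}(-\Sigma)$ along such an orbit subtracts $[G:\hP]\,[\Sigma]$ in the finite group of homotopy spheres. It changes nothing near $\Sigma^G$. The indices $[G:\hP]$ have no common factor, so repeated sums of this kind give the standard sphere.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:main}

It remains to find axes and characters to which Theorem \ref{thm:real} applies. Let $G$ be a group of odd order which is not an EPPO group. Call a prime $p$ \emph{special} if $N_p$ is an EPPO group. If the order of $g$ is a product of two distinct primes and $p$ is special, then the image $\bar g$ of $g$ in $G/N_p$ has order $p$.

\begin{lemma}\label{lem:axis}
Let the order of $g\in G$ be a product of two distinct primes. Suppose that for each special $p$, either
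\begin{enumerate}[\rm (a)]
\item $\bar g$ is central in $G/N_p$; or
\item $N_p\in\cP$, and the conjugacy class of $\bar g$ is a coset of $K/N_p$, where $K$ is a normal EPPO subgroup and $K/N_p$ has order $p$ and lies in the Frattini subgroup.
\end{enumerate}
Then there is an axis with $E^g=0$. If $G/N_p$ is cyclic for all special $p$, then $E^h=0$ for every $h$ not of prime power order.
\end{lemma}

\begin{proof}
If $p$ is not special, let $E_p=0$. For $z_H$, take a multiple of the indicator function of the elements of $N_p$ which are not of prime power order. Then $z_H^{N_p}$ is a positive multiple of the regular character of $H/N_p$.

Let $p$ be special, and put $K=N_p$ in case (a). The image of $g$ generates a central subgroup $C$ of order $p$ in $G/K$. Let $E_p$ be induced from the reduced regular representation of $C$ to $G/K$. For $H\geq K$, we have $E_p^H=0$ if $g\in H$, and $\dim E_p^H=\dim E_p/[H:K]$ otherwise. This gives (E1).

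For (E2), let $z$ be a multiple of the indicator function of the conjugates of the generators of $\la g\ra$, and let $z_H=z|_H$. Then $z^{N_p}$ is a positive multiple of the indicator function of $C\setminus1$ on $G/K$. Its negative constituents are non-trivial on $C$, so they occur in $E_p$. Finally, if $G/N_p$ is cyclic, it acts freely on $E_p\setminus0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $G$ is an EPPO group, then $I(G)=0$. Otherwise, by (S1) and Lemma \ref{lem:axis}, Theorem \ref{thm:real} applies to every $x\in I(G)$.
\end{proof}

We have two sources of elements of $I(G)$. For the first, let $\theta_{pq}$ be the product of odd characters of $2$-power order modulo $p$ and modulo $q$. It is even, with conductor $pq$. Every $\theta_{pq}$-function satisfies (S1) and (S3). Since $|G|$ is odd, $\theta_{pq}$ is trivial on the automorphisms which $G$ induces on a cyclic subgroup of order divisible by $pq$. So each conjugacy class of such subgroups contributes one dimension to the space of $\theta_{pq}$-functions.

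\begin{lemma}\label{lem:one}
Let $g$ be as in Lemma \ref{lem:axis}. If $\la g\ra$ maps injectively to no cyclic quotient $G/P$ with $P\in\cP$, then $\Sm(G)\neq0$.
\end{lemma}

\begin{proof}
Let $g$ have order $pq$, and let $x\neq0$ be a $\theta_{pq}$-function supported on the conjugates of the generators of $\la g\ra$. If $G/P$ is cyclic, then $x^P$ is supported on elements of order less than $pq$, so it vanishes. Now apply Lemma \ref{lem:theta}(b) and Theorem \ref{thm:real}.
\end{proof}

The second source accounts for the arithmetic conditions in Theorem A.

\begin{lemma}\label{lem:tensor}
Let $G=D\times C_n$, where $D$ is an abelian $\ell$-group and $\ell\nmid n$. Let $\theta\neq1$ be an even character modulo $n$ with $\theta(\ell)=1$. Let $u$ be a $1$-function of mean zero on $D$, and let $v$ be a $\theta$-function supported on the generators of $C_n$. If $u(1)=0$, or if $n$ is not a prime power, then $u\otimes v\in I(G)\otimes\bbC$.
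\end{lemma}

\begin{proof}
Condition (S1) is clear, and (S3) holds because $u$ and $v$ have mean zero. On a cyclic quotient $\la g\ra$, the function becomes $u'\otimes v'$, where $u'$ is a $1$-function, $v'$ is a $\theta$-function, and both have mean zero. As $\theta(\ell)=1$, its Dirichlet series is
$$\Big(\sum_{i\geq0}u'(g^{\ell^i})\ell^{-is}\Big)\Big(\sum_{\ell\nmid j}v'(g^j)j^{-s}\Big).$$
At $s=1$ the second factor is finite, and the first is $(1-1/\ell)^{-1}$ times the mean of $u'$. So Lemma \ref{lem:theta}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
One direction is Proposition \ref{pro:zero}. For the other, assume that $G$ is not an EPPO group and that $\Sm(G)=0$. Then every quotient of $G$ has trivial Smith set. Each contradiction below comes from Theorem \ref{thm:real}, so the argument also proves the statement about standard spheres.

\smallskip\noindent\emph{Step 1: $G/N_p$ is abelian for every special $p$.}
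Suppose that $S=G/N_p$ is non-abelian. Since $G$ is solvable, we may pass to a quotient and assume that $G=Q\rtimes S$, where $Q$ is an irreducible $\mathbb F_qS$-module and $q\neq p$. If $S$ acts trivially, apply Lemma \ref{lem:one} to an element of order $pq$ whose $p$-part lies in $Z(S)\cap S'$.

Otherwise $G'=QS'$ is not of prime power order, so no quotient $G/P$ with $P\in\cP$ is cyclic. As $p$ is odd, $S$ has a normal subgroup $A\cong C_p\times C_p$, and some $h\in A\setminus1$ commutes with an element $v\in Q\setminus1$ (see \cite[Chapter 5]{Go}). We have $N_q=G$, so $p$ is the only special prime. If $h$ can be chosen central in $S$, then $g=vh$ satisfies Lemma \ref{lem:axis}(a). If not, then $A_0=A\cap Z(S)$ has order $p$ and acts freely on $Q\setminus1$. The conjugacy class of $h$ in $S$ is $hA_0$, and $A_0\leq S'$. So $g$ satisfies Lemma \ref{lem:axis}(b) with $K=QA_0$. In both cases Lemma \ref{lem:one} gives a contradiction.

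\smallskip\noindent\emph{Step 2: $G$ is as in {\rm (ii)}, {\rm (iii)} or {\rm (iv)}, apart from the conditions on $|G/G'|$ and on $\pm$-primitivity.}
Suppose first that $G/N_p$ is non-cyclic for some special $p$. By Step 1 and Lemma \ref{lem:one}, each cyclic subgroup whose order is a product of two distinct primes injects into a cyclic quotient $G/P$. Here $P$ must be a $p$-group, since $G/N_p$ is not cyclic. So $G$ has a normal Sylow $p$-subgroup with cyclic quotient. This quotient is an image of $N_p$, so it has order $q^b$ for a prime $q$.

If $b\geq2$, pass to the quotient $C_p\times C_p\times C_{q^2}$, and let $H$ be a cyclic subgroup of order $pq^2$ in it. The $\theta_{pq}$-functions supported on $H$ form a plane. The only subgroups $P$ which matter in (S2) have order $p$. If $P\leq H$, then $x^P=0$. For every other $P$, the isomorphism $H\cong G/P$ identifies $x^P$ with $x/p$. So (S2) imposes a single linear equation, and it has a non-zero solution. Lemma \ref{lem:axis}, for $g\in H$, and Theorem \ref{thm:real} give a contradiction. Hence $b=1$. No element of order $pq$ has its $p$-part in $G'$, so $G$ is as in (ii).

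Suppose now that $G/N_p$ is cyclic for all special $p$. Then $I(G)=0$ by Theorem B. Let $pq$ be the order of an element of $G$. Write $c(G)$ for the number of conjugacy classes of cyclic subgroups of order divisible by $pq$. Write $d$ for the number of normal $P\in\cP$ with $G/P$ cyclic of order divisible by $pq$. On $\theta_{pq}$-functions, (S2) consists of $d$ linear equations, so $c(G)\leq d$. On the other hand,
$$c(G)\geq c(G/G')\geq d,$$
because, by duality, $c(G/G')$ counts all the cyclic quotients of $G$ of order divisible by $pq$. So equality holds throughout. In particular, $G$ has a quotient $C_{pq}$ with kernel $P\in\cP$, and every cyclic subgroup of order $pq$ injects into $G/G'$.

If $P$ is a $p$-group or a $q$-group, then $G$ is as in (ii). Otherwise $|P|=r^j$ for a third prime $r$, with $j\geq1$. If there are no elements of order $pr$ or $qr$, then $G$ is as in (iii). If there is an element of order $pr$, say, the same argument gives a quotient $C_{pr}$ whose kernel has prime power order. So $j=1$ and $G=C_{pqr}$.

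\smallskip\noindent\emph{Step 3: the remaining conditions hold.}
Let $G=C_{pqr}$, and suppose that $r$ is not $\pm$-primitive modulo $pq$. Then Lemma \ref{lem:tensor}, with $D=C_r$, gives $I(G)\neq0$, contrary to Theorem B.

Let $G$ be as in (ii), and suppose that $|G/G'|\neq pq$ and that $p$ is not $\pm$-primitive modulo $q$. Since $G$ has an element of order $pq$, it has a quotient $D\times C_q$ with $|D|=p^2$. We replace $G$ by this quotient. If $D$ is cyclic, there is a non-zero $1$-function $u$ of mean zero with $u(1)=0$. Again Lemma \ref{lem:tensor} contradicts Theorem B.

Finally, let $D=D_0\times D_1$ with $|D_i|=p$, and let $u$ be the difference of the indicator functions of $D_0$ and $D_1$. Let $E_q$ be the reduced regular representation of $C_q$. Let $E_p$ be the sum of the $(p-1)^2$ linear characters of $D$ which are non-trivial on both factors. Then $E_p^{D_i}=0$, and every other subgroup of order $p$ fixes a subspace of dimension $p-1\leq\frac12\dim E_p$. So (E1) holds, with exceptional subgroups only when $p=3$. The subgroups in (E2) are $H=D_i\times C_q$, and we take for $z_H$ a multiple of the indicator function of the generators of $H$. Thus $E$ is an axis, and $E^g=0$ on the support of the function $u\otimes v$ of Lemma \ref{lem:tensor}. Theorem \ref{thm:real} gives $\Sm(G)\neq0$, a contradiction.
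\end{proof}

\end{document}
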